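\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\ii}{{\mathbf i}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Grove fluctuations and the odd Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A grove has a height function with values in a tree with three legs. For generic periodic conductances, we prove that the centered joint moments of its increments in the liquid region converge. The limit is a Gaussian free field that is odd under the involution of the spectral curve, plus an independent discrete Gaussian governed by the Prym variety. No periodicity under cluster modular transformations is assumed. For uniform groves we obtain an explicit free field inside the arctic circle, which changes sign around the center.
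\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $n=2N+1$ and write $|x|=x_1+x_2+x_3$. The vertices of the graph $\nabla_n$ are the points $x\in\Z^3_{\ge0}$ with $|x|=n$, other than the three corners, and $xy$ is an edge when $x-y=e_i-e_j$. The $2N$ vertices with $x_i=0$ are the \textit{nodes} of side $i$. A \textit{grove} is a spanning forest of $\nabla_n$ in which every tree contains exactly two nodes, lying on different sides. Planarity forces a nest of $N$ trees around each corner. Given conductances on the edges, we pick a grove with probability proportional to the product of its conductances.

The \textit{height} $h(f)$ of a face $f$ is the number of trees that separate it from the central region between the three nests. If we also record the nest, we get a function with values in a tree with three legs.

\smallskip

Carroll and Speyer (\cite{CS04}) introduced groves to index the monomials of the cube recurrence. Petersen and Speyer (\cite{PS05}) showed that a uniform grove is frozen outside the inscribed circle. George (\cite{Ge17}) computed arctic curves for periodic conductances that are also periodic under a cluster modular transformation, and found solid and gaseous regions. Kenyon (\cite{K17}) described limit shapes of groves as measured foliations. These results concern the law of large numbers.

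For dimers, the next order is expected to be a Gaussian free field in a conformal structure determined by the limit shape (\cite{KO07}). This is known in many cases, for example \cite{K01}, \cite{K08}, \cite{BF14} and \cite{Hu26}. The result closest to ours is due to Berggren and Nicoletti (\cite{BN25}). For the Aztec diamond with generic periodic weights, they obtained the moments of a free field plus a discrete Gaussian. We know of no earlier theorem of this kind for groves.

\smallskip

In the present paper, we determine the fluctuations of groves for generic periodic conductances, of any period. The spectral curve has an involution $\sigma$, and the liquid region is the quotient of one half of the curve by $\sigma$. We show that the limit field is \textit{odd} under $\sigma$. It is the sum of an odd Gaussian free field and an independent discrete Gaussian, whose quadratic form comes from the Prym variety (Theorem \ref{main}). A Green function symmetrized by an involution also occurs in tilings of non-orientable domains (\cite{BGG26}). Here the domain is a triangle, and the model itself creates the branch point.

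For uniform groves the result reads as follows (Corollary \ref{uniform}). Given a point $u$ inside the arctic circle, put $z=u_1+u_2e^{2\pi\ii/3}+u_3e^{4\pi\ii/3}$, and let $\lambda(u)$ be the root of
$$z\lambda^4+\lambda^2+\bar z=0$$
with $|\lambda|<1$ and $\im\lambda^3<0$. It is defined away from the three segments joining the center to the midpoints of the sides. The joint moments of $h-\E h$ at distinct points converge to those of the Gaussian field with covariance
\begin{equation}\label{cov}
\frac1{2\pi^2}\log\left|\frac{(\lambda+\mu)(1-\lambda\bar\mu)}{(\lambda-\mu)(1+\lambda\bar\mu)}\right|,\qquad \lambda=\lambda(u),\quad\mu=\lambda(v).
\end{equation}

The dimer method does not apply directly, because $h$ is not a linear function of the edges. We count trees by twisting a Pfaffian with an $SL_2$ connection. The twisted Pfaffian also counts forests with the wrong boundary connections, and their total weight can be exponentially larger than that of the groves. To discard them we need a concentration bound that beats every exponential in $n$. We obtain it from a connection for which all terms are positive and whose Fredholm kernel is close to an operator of known rank (Proposition \ref{onesided}). This also gives the limit shape in the liquid region (Theorem \ref{shape}).

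As in \cite{BN25}, convergence is in the sense of moments at distinct points, and we do not prove tightness. We also stay away from the curves where the limiting height is zero. For general conductances the theorem concerns increments within the components of the complement of these curves. It gives the heights themselves in the components that reach a frozen corner.

\section{Groves and Pfaffians}

Throughout, $\{i,j,k\}=\{1,2,3\}$ unless we allow $i=j$. We call $(i,j,k)$ \textit{cyclic} if it is an even permutation.

\subsection{Heights}

Corner $k$ is the part of the boundary between sides $i$ and $j$. We orient the plane so that side $1$ is on the left as one walks towards corner $3$. A face is labeled by the point $f\in\Z^3$, with $|f|=n\pm1$, that is adjacent to its three vertices. Its position in the triangle $\nabla=\{u\in\R^3_{>0}:|u|=1\}$ is $f/|f|$.

The \textit{trunk} of a tree is the path between its two nodes. A face of a grove lies in \textit{sector $k$} and has height $h\ge1$ if exactly $N-h$ trunks separate it from corner $k$. The other faces have height $0$. Heights of adjacent faces differ by at most one, and faces in different sectors are not adjacent.

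Nothing is lost by taking $n$ odd. The vertices of a grove of even order $n$ are faces of $\nabla_{n+1}$, and grove shuffling (\cite{PS05}, \cite{Ge17}) preserves their heights.

\subsection{Conductances}

For $w\in\Z^3$, let $C_k(w)>0$ be the conductance of the edge from $w+e_i$ to $w+e_j$. As in \cite{Ge17}, we fix the conductances on all of $\Z^3$, subject to the $Y-\Delta$ relation
$$C_k(w+e_k)=\frac{C_k(w)}{C_1(w)C_2(w)+C_2(w)C_3(w)+C_3(w)C_1(w)}.$$
Conductances on one level $|x|=\text{const}$ extend uniquely. We write $C(F)$ for the product of the conductances of a subgraph $F$, and $Z_n$ for the sum of $C(F)$ over groves.

A \textit{forest with $r$ arcs} is a spanning forest of $\nabla_n$ in which every tree has two nodes, and exactly $r$ trunks (the \textit{arcs}) have both ends on one side. A set of subgraphs is \textit{negligible} if the sum of $C(F)/Z_n$ over it is $O(n^{-A})$ for every $A$.

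\subsection{The twisted partition function}

Let $\langle\cdot,\cdot\rangle$ be the determinant form on $\C^2$. Choose $g_{xy}=g_{yx}^{-1}\in SL_2(\C)$ for each edge, and a vector $\xi_x\in\C^2$ for each node. At an interior vertex let $\Psi_x$ be a pair of Grassmann variables. At a node let $\Psi_x=\vartheta_x\xi_x$, with a single Grassmann variable $\vartheta_x$. Put $q(\Psi)=\Psi^1\Psi^2$ and
$$Z(g,\xi)=\int\exp\Big(\sum_{xy}C(xy)\,q(\Psi_x-g_{xy}\Psi_y)\Big).$$
The next lemma combines the tripartite Pfaffian of Kenyon and Wilson (\cite{KW09}) with Kenyon's vector bundle Laplacian (\cite{K11}). The use of $SL_2$ monodromy to count curves goes back to \cite{K11} and \cite{K14}.

\begin{lemma}\label{expand}
Order the nodes linearly along the boundary. Up to a sign independent of $g$ and $\xi$,
$$Z(g,\xi)=\sum_FC(F)\prod_{\text{trunks }x<y}\langle\xi_x,g_{x\cdots y}\,\xi_y\rangle\prod_{\text{cycles }c}(2-\operatorname{tr}g_c).$$
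The sum is over spanning subgraphs in which each component is either a tree with two nodes, or has one cycle and no node. The matrices $g_{x\cdots y}$ and $g_c$ are the products of $g$ along the trunk and along the cycle.
\end{lemma}

\begin{proof}
Each edge term has square zero, so the exponential is a sum over subgraphs. A component with $m$ interior vertices and $p$ nodes must have $m+p/2$ edges. Since it is connected, $p$ is $0$ or $2$. The function $q$ is the Grassmann delta function. Integrating out the interior vertices therefore leaves $-\vartheta_x\vartheta_y\langle\xi_x,g_{x\cdots y}\xi_y\rangle$ for a tree, and $\det(1-g_c)$ for a cycle. Finally, all noncrossing pairings have the same sign.
\end{proof}

Unless we say otherwise, the nodes of sides $1,2,3$ carry the vectors $\xi_1=(1,0)$, $\xi_2=(0,1)$ and $\xi_3=(-1,-1)$. For $g=1$ arcs and cycles have weight zero, so the integral is $\pm Z_n$. We write $\langle\,\cdot\,\rangle_n$ for the normalized Gaussian average in this case, and put
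$$\varphi^i_x=\langle\xi_i,\Psi_x\rangle,\qquad G_{ij}(x,y)=\langle\varphi^i_x\varphi^j_y\rangle_n,\qquad\epsilon_{ij}=\langle\xi_i,\xi_j\rangle.$$
For $i\neq j$ the exponent is $\epsilon_{ij}\,\varphi^i\cdot\Delta\varphi^j$, where $\Delta$ is the Laplacian of $\nabla_n$. It is nondegenerate, since $Z_n\ne0$. Hence, for fixed $j$ and $y$, the functions $G_{ij}(\cdot,y)$, $i=1,2,3$, are the unique solution of
\begin{equation}\label{SD}
\begin{aligned}
&\textstyle\sum_iG_{ij}(x,y)=0&&\text{for all }x,\\
&G_{ij}(x,y)=0&&\text{for $x$ on side }i,\\
&\Delta_xG_{ij}(x,y)=\epsilon_{ij}\delta_{xy}&&\text{for $x$ interior or on side }i.
\end{aligned}
\end{equation}

\section{The spectral curve of the resistor network}

\subsection{Finite-gap conductances}

We use the following data.
\begin{itemize}
\item A compact Riemann surface $X$ of genus $2g\ge0$ with an antiholomorphic involution $\tau$, whose fixed set consists of $2g+1$ ovals. They cut $X$ into two open planar halves $X_\pm$. Points of the ovals are called \textit{real}.
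\item A holomorphic involution $\sigma$ that commutes with $\tau$ and has exactly two fixed points $q_\pm\in X_\pm$. It preserves one oval $O$ and exchanges the $2g$ \textit{inner} ovals in pairs.
\item Three periodic sequences $a_i(m)\in O$, $m\in\Z$, with sets of values $\ba_i$. The six sets $\ba_1,\sigma\ba_3,\ba_2,\sigma\ba_1,\ba_3,\sigma\ba_2$ lie in disjoint arcs, in this order along the boundary of $X_+$. Their points are called \textit{special}.
\item A \textit{standard} divisor $D$, that is, one point on each inner oval, such that $D+\sigma D-q_+-q_-$ is the divisor of a $1$-form $\omega$.
\end{itemize}
We normalize $\Res_{q_\pm}\omega=\pm1$. Then $\sigma^*\omega=\omega$.

We recall some facts about such curves from \cite[Chapter VI]{Fay73} and \cite[Section 2]{BCT23}. The standard divisors form a compact real torus in the Picard group. It is preserved by adding differences of points of $O$. If $D'$ is standard and $P$ is not on an inner oval, then the class of $D'-P$ is not effective.

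Define divisors $A_x$ by $A_0=0$ and $A_{x+e_i}-A_x=a_i(x_i)-\sigma a_i(x_i)$. There is a unique function $\psi_x$ with
\begin{equation}\label{div}
\operatorname{div}\psi_x=D_x-D-A_x,\qquad D_x\text{ standard},\qquad\psi_x(q_+)=1.
\end{equation}
These are the Baker--Akhiezer functions of the discrete BKP equation (\cite{DGNS07}, \cite{Do07}). Put
$$\eta_{xy}(P)=\psi_x(P)\psi_y(\sigma P)\omega(P).$$
Apart from $q_\pm$, this form can have poles in $\ba_i$ only if $x_i>y_i$, in $\sigma\ba_i$ only if $x_i<y_i$, and nowhere else. The residue theorem for $\eta_{xx}$ and $\eta_{x+e_i,x}$ gives
\begin{equation}\label{res}
\psi_x(q_-)=(-1)^{|x|},\qquad\Res_{\ba_i}\eta_{x+e_i,x}=-2.
\end{equation}

The four functions at the corners of a unit square lie in a three-dimensional Riemann--Roch space. The two diagonal differences lie in the line of functions that vanish at $q_\pm$. Thus, for $(i,j,k)$ cyclic and a fixed choice of $\iota=\pm\ii$,
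\begin{equation}\label{CR}
\psi_{w+e_i+e_j}-\psi_w=-\iota\,C_k(w)\,(\psi_{w+e_i}-\psi_{w+e_j})
\end{equation}
for some $C_k(w)\ne0$. These numbers are real by $\tau$-symmetry, and the compatibility of (\ref{CR}) around a cube is the $Y-\Delta$ relation. When they are positive, we call them \textit{finite-gap conductances}.

\begin{proposition}\label{generic}
Generic positive periodic conductances on the triangular lattice are finite-gap, after multiplication by a constant.
\end{proposition}

\begin{proof}
On the levels $|x|=-1,0,1$, the equations (\ref{CR}) are the Kasteleyn equations of the Temperleyan graph, which is periodic and minimal. By \cite[Sections 3 and 4]{BCT23}, the normalization $X$ of the spectral curve has the maximal number of ovals, and the Floquet solution with $\psi_0=1$ has divisors of the form (\ref{div}). Here the two points in $A_{x+e_i}-A_x$ are the points at infinity of two opposite zig-zag paths, and these points are ordered on $O$ by homology class.

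By \cite{K17} and \cite[Theorem 1.1]{Ge19}, for generic conductances the involution $\sigma(z,w)=(1/z,1/w)$ exchanges these two points, its fixed points are the preimages $q_\pm$ of the node $(1,1)$, and $D+\sigma D-q_+-q_-$ is canonical. At $q_+$ the Floquet solution is periodic, so it is constant on the even vertices and on the odd vertices. Scaling the conductances makes both constants $1$. The other levels then agree by the $Y-\Delta$ relation.
\end{proof}

Scaling does not change the law of the grove. From now on we fix finite-gap conductances.

\subsection{A bilinear potential}

For generic $Q$, let $\Omega_x(\cdot,Q)$ be the function with divisor at least $-D-A_x-\sigma Q$ such that
\begin{equation}\label{Omega}
\Omega_x(q_+,Q)=\psi_x(Q),\qquad\Res_{P=\sigma Q}\Omega_x(P,Q)\omega(P)=-2.
\end{equation}
It exists and is unique because the class of $D_x-q_+$ is not effective.

\begin{lemma}\label{potential}
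$\Omega_x$ is antisymmetric, and $\Omega_x(q_-,Q)=-(-1)^{|x|}\psi_x(Q)$. For a dual path from a face $f$ to a face $f'$,
\begin{equation}\label{telescope}
\sum_{yy'}C(yy')\big(\psi_y(P)\psi_{y'}(Q)-\psi_{y'}(P)\psi_y(Q)\big)=\iota\,(\Omega_f-\Omega_{f'})(P,Q),
\end{equation}
where the sum is over the edges crossed, with $y$ on the left.
\end{lemma}

\begin{proof}
The residue theorem for $\Omega_x(P,Q)\psi_x(\sigma P)\omega(P)$ gives the value at $q_-$. The residue theorem for $\Omega_x(P,Q)\Omega_x(\sigma P,Q')\omega(P)$ then gives antisymmetry. Next,
$$(\Omega_{x+e_i}-\Omega_x)(P,Q)=\psi_x(P)\psi_{x+e_i}(Q)-\psi_{x+e_i}(P)\psi_x(Q).$$
Indeed the pole at $\sigma Q$ cancels, so both sides lie in the span of $\psi_x(P)$ and $\psi_{x+e_i}(P)$, and they agree at $q_\pm$. Apply this along two sides of a unit square and use (\ref{CR}). This gives (\ref{telescope}) for a single edge, and the general sum telescopes.
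\end{proof}

Let $d\zeta_i$ be the average, over one period of $a=a_i(m)$, of the forms with residues $-1$ at $a$ and $1$ at $\sigma a$ and with zero periods on the inner ovals. These forms are real on the ovals and have imaginary periods. For $z\in\R^3$, put
$$\zeta_z(P)=\sum_iz_i\int_{q_+}^Pd\zeta_i,\qquad S_z=\re\zeta_z,\qquad\theta_z=\tfrac1\pi\im\zeta_z.$$
The function $S_z$ is single valued on $X$, even under $\tau$ and odd under $\sigma$. The function $\zeta_z$ is single valued and odd on $X_+$.

The theta function formula for $\psi_x$ and the compactness of the set of standard divisors give the following bounds, uniformly in $x$ and locally uniformly away from the special points:
\begin{equation}\label{bounds}
\psi_x(P)=O(e^{S_x(P)}),\qquad\Omega_x(P,Q)=O\Big(\frac{e^{S_x(P)+S_x(Q)}}{\operatorname{dist}(P,\sigma Q)}\Big).
\end{equation}
Here both functions are measured as sections of $\mathcal O(D)$ in a fixed metric. In all our integrals, the poles at $D$ and $\sigma D$ are cancelled by $\omega$. By the same compactness, the conductances are bounded above and below.

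\subsection{The two-point function}

Let $B(P,Q)=\Omega_0(\sigma P,\sigma Q)$. In genus zero this is the neutral fermion kernel $(Q-P)/(Q+P)$. The next formula is modeled on the local formulas of \cite{K02} and on the double integrals for the Aztec diamond in \cite{BB23} and \cite{BT24}.

\begin{theorem}\label{green}
$G_{ij}=R_{ij}+E_{ij}$, where $E_{ii}=0$ and
\begin{align*}
R_{ij}(x,y)&=\frac1{4\iota}\Res_{P\in\ba_i}\Res_{Q\in\ba_j}\psi_x(P)\psi_y(Q)B(P,Q)\omega(P)\omega(Q)&&\text{for all }i,j,\\
E_{ij}(x,y)&=-\frac1{2\iota}\mathbf 1\{x_i>y_i,\ x_j<y_j\}\Res_{\sigma\ba_j\cup\ba_k}\eta_{xy}&&\text{for }i\ne j.
\end{align*}
\end{theorem}

\begin{proof}
We check (\ref{SD}). Both terms are defined on the whole level $|x|=n$ and vanish when $x_i\le0$. So the boundary condition holds, and we may use the Laplacian of the whole level. By (\ref{CR}), $\psi_x$ is harmonic in $x$, and hence so is $R_{ij}$.

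Put $z=x-y$. The residues of $\eta_{xy}$ at $q_\pm$ cancel, so its residues at the special points sum to zero. It follows that $2\iota E_{ij}$ equals
\begin{align*}
-\Res_{\sigma\ba_j\cup\ba_k}\eta_{xy}&\quad\text{on }\{z_i\ge0,\ z_j\le0\},\\
\Res_{\ba_i}\eta_{xy}&\quad\text{on }\{z_j\le0,\ z_k\ge0\},\\
-\Res_{\sigma\ba_j}\eta_{xy}&\quad\text{on }\{z_i\ge0,\ z_k\le0\}.
\end{align*}
Each expression is harmonic. A vertex $x\ne y$ lies, with all its neighbors, either in one of these three sets or outside the support of $E_{ij}$. So $E_{ij}$ is harmonic at $x$. The only neighbor of $y$ in the support is $x=y+e_i-e_j$, and there (\ref{res}) and (\ref{CR}) give $E_{ij}=-\epsilon_{ij}/C(xy)$. Hence $\Delta_xE_{ij}=\epsilon_{ij}\delta_{xy}$.

Finally, apply the residue theorem in $P$ to $\sum_iR_{ij}$. The residues at $q_\pm$ cancel, because $n$ is odd and $B(q_\pm,Q)=\pm1$. The pole at $\sigma Q$ gives $2\iota\sum_iR_{ij}=\Res_{\sigma\ba_j}\eta_{xy}$. If $z_j\ge0$, this residue and all $E_{ij}$ vanish. If $z_j<0$, then one or both of the other coordinates of $z$ are positive, and in either case $2\iota\sum_iE_{ij}=-\Res_{\sigma\ba_j}\eta_{xy}$.
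\end{proof}

\section{The liquid region}

\subsection{Critical points}

The special points cut $O$ into \textit{gaps}. There are six \textit{mixed} gaps $I_{ij}$, $i\neq j$, where $I_{ij}$ lies between $\ba_i$ and $\sigma\ba_j$. The other gaps are \textit{pure}. For $u\in\nabla$, the function $S_u$ is $+\infty$ on the sets $\ba_i$ and $-\infty$ on the sets $\sigma\ba_i$. The function $\theta_u$ is constant on each gap and on each inner oval. It increases by $u_i$ across $\ba_i$ and decreases by $u_i$ across $\sigma\ba_i$. Since it is odd,
\begin{equation}\label{gapvalue}
\theta_u(I_{ij})=-\theta_u(I_{ji})=u_k-\tfrac12\qquad\text{for $(i,j,k)$ cyclic}.
\end{equation}

The form $d\zeta_u$ has a zero in each pure gap and two zeros on each inner oval. By a degree count, exactly four zeros remain. The \textit{liquid region} $\cL\subset\nabla$ is the set where these are not real. They are then $P,\sigma P\in X_+$ and their conjugates. In particular, for $u\in\cL$ the function $S_u$ is monotone on each mixed gap, has one extremum on each pure gap and has two on each inner oval.

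\begin{lemma}\label{param}
The map $u\mapsto\{P,\sigma P\}$ is a homeomorphism $\cL\to X_+/\sigma$. Let $u_*$ correspond to $q_+$. Away from $u_*$, the functions $S_u(P(u))$ and $\theta_u(P(u))$ are local coordinates on $\cL$.
\end{lemma}

\begin{proof}
Suppose that $z\ne0$ does not have three coordinates of the same strict sign. Then the residues of $d\zeta_z$ change sign only twice along $O$. So the image under $\zeta_z$ of the boundary of $X_+$, indented at the poles, crosses a generic horizontal line at most twice. By the argument principle, $\zeta_z$ is injective on $X_+$. In particular $d\zeta_z\ne0$ there.

For $P\in X_+$, the condition $d\zeta_z(P)=0$ is a pair of real linear equations. All its nonzero solutions lie in $\pm\R^3_{>0}$, so they form a line. This gives a continuous bijection $X_+/\sigma\to\cL$, which is a homeomorphism by invariance of domain. The differential of $u\mapsto\zeta_u(P(u))$ is $z\mapsto\zeta_z(P)$, for $|z|=0$. If $z\neq0$ and $P\ne q_+$, then $\zeta_z(P)\ne\zeta_z(q_+)=0$.
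\end{proof}

Define
$$h^*(u)=|\theta_u(P(u))|,\qquad\cY=\{u\in\cL:h^*(u)=0\}.$$
The set $\cY\setminus\{u_*\}$ is a union of smooth curves. For $u\in\cL\setminus\cY$, let $\lambda(u)\in X_+$ be the zero of $d\zeta_u$ at which $\theta_u>0$.

\subsection{Hills}

Fix $u\in\cL\setminus\{u_*\}$, and call $P$ and $\sigma P$ the \textit{saddles}. By the maximum principle, each component of $\{S_u>t\}$ meets some $\ba_i$. It is therefore $\tau$-invariant. Link two components if they meet the same $\ba_i$. This divides the components into at most three \textit{classes at level $t$}.

\begin{definition}
The point $u$ is \emph{$k$-regular} if the saddles can be labeled $P_i,P_j$ with the following property. For $m=i,j$, one ascending sector at $P_m$ is in the class of $\ba_m$ at level $l_m=S_u(P_m)$, and the other is in the class of $\ba_k$. The \emph{hill} $H_m$ is then the union of the components of $\{S_u>l_m\}$ that meet $\ba_m$.
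\end{definition}

Note that $l_i+l_j=0$. Regularity is witnessed by finitely many paths in open superlevel sets, so it is an open condition, and the labeling is continuous.

\begin{lemma}\label{hills}
If $S_u(P)=0$, then $u$ is $k$-regular for exactly one $k$. Otherwise it is $k$-regular for exactly two values of $k$, and the third index $i$ has $l_i<0$. If $u$ is $k$-regular, then $\overline{H_i}$ contains neither $P_j$ nor a special point outside $\ba_i$, and it is disjoint from $\sigma\overline{H_i}$.
\end{lemma}

\begin{proof}
As $t$ decreases, the three classes merge into one. A real critical point causes no merger. If it is a maximum along the oval, its ascending sectors are exchanged by $\tau$. If it is a minimum, they lead along the oval to the same maximum, or to points of the same $\ba_i$. Hence each of the two saddles, together with its conjugate, merges two different classes.

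If the saddles have the same level, the two mergers form a path on $\{1,2,3\}$, and $k$ is its middle vertex. Otherwise the upper saddle merges two classes and the lower saddle joins the third class to them. This proves everything but the last claim.

That claim is clear if $l_i>0$. Suppose $l_i\le0$. There is a path $c$ in $\overline{X_+}$ from $\ba_j$ to $\ba_k$ on which $S_u>l_j$ except at $P_j$. It is disjoint from $\sigma c$, on which $S_u\le l_i$. By the cyclic order of the special points, $\sigma c$ cuts off $\ba_i$ and $c$ cuts off $\sigma\ba_i$, and the two closed regions cut off are disjoint. They contain $H_i\cap X_+$ and $\sigma H_i\cap X_+$ respectively.
\end{proof}

Let $\cL_i$ be the open set of points with $S_u(P)\neq0$ that are not $i$-regular. By Lemma \ref{param}, $\cL_1\cup\cL_2\cup\cL_3$ is dense in $\cL$.

\begin{lemma}\label{J}
Let $u$ be $k$-regular and let $J_{ij}=\partial H_i\cap\partial(\sigma H_j)$. Then
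$$\int_{J_{ij}}|d\zeta_u|=2\pi m_{ij},\qquad\text{where }m_{ij}=|\theta_u(P_i)-\theta_u(I_{ij})|.$$
The sector of $\sigma H_j$ at $P_i$ lies on the same side of the sector of $H_i$ for all $u$ and all cyclic $(i,j,k)$. If $u\in\cL_1$, then
\begin{equation}\label{m}
m_{12}=\tfrac12-u_3+\theta_u(P_1),\qquad m_{13}=\tfrac12-u_2-\theta_u(P_1).
\end{equation}
\end{lemma}

\begin{proof}
Orient $J_{ij}\cap X_+$ as part of $\partial H_i$. Then $\theta_u$ is decreasing along it. Its only non-real endpoint is $P_i$. On an inner oval or a pure gap, the points of level $l_i$ come in pairs, and both or neither lie on $J_{ij}$. The two have opposite signs as endpoints. Among the mixed gaps, only $I_{ij}$ contains an endpoint, and its sign depends only on the parity of $(i,j,k)$. The sign at $P_i$ is the opposite one. This proves the first two claims.

For $u\in\cL_1$, the sets $J_{12}$ and $J_{13}$ are non-overlapping parts of $\partial H_1$. Hence $m_{12}+m_{13}\le u_1=\theta_u(I_{13})-\theta_u(I_{12})$. So $\theta_u(P_1)$ lies between these two values, and (\ref{m}) follows from (\ref{gapvalue}).
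\end{proof}

\subsection{Corner points}\label{cornersec}

Suppose that $(i,j,k)$ is cyclic and that $d\zeta_u$ has a double zero $P_i\in I_{ij}$. Put $P_j=\sigma P_i$. At $P_i$ there is a real ascending sector, which leads to $\ba_i$, and a pair of conjugate ones, which we count as one. With this convention, the definition of regularity and the arguments above apply unchanged. We call $u$ a \textit{corner point of type $k$} if it is $k$-regular and $u_k>\frac12$. In this case $m_{ij}=0$, so $\overline{H_i}$ and $\sigma\overline{H_j}$ meet only at $P_i$.

Corner points form open arcs of $\partial\cL$. On one side of such an arc the double zero splits into $\lambda(u)$ and its conjugate. On the other side it splits into two real zeros, and we call the nearby points on that side \textit{frozen}.

\section{Concentration of the height function}

\subsection{One puncture}\label{onepuncture}

Let $w$ be a face with $|w|=n+1$, and put $\ell=n-w_3$. Choose a path $Y=\{y_1,\dots,y_\ell\}$ from $w-e_1$ to $(0,1,n-1)$ with steps $e_3-e_1$ and $e_3-e_2$. Let $Y'=Y+e_1-e_2$. The edges between $Y$ and $Y'$ are those crossed by a dual path from $w$ to corner $3$. On these edges put
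$$g_{yy'}=M=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix},\qquad\delta\ne0,$$
and put $g=1$ elsewhere. Write $Z(M)$ for the twisted partition function.

For $j=1,2$, let $\Gamma_j$ bound a region that contains $\ba_j$ and no other special point. We assume that the closure of the union of the two regions is disjoint from its image under $\sigma$.

\begin{lemma}\label{fredholm}
$(Z(M)/Z_n)^2=\delta^{2\ell}\det(1+K)$, where $K$ is the operator on $L^2(\Gamma_1\sqcup\Gamma_2)$ with kernel
$$K(P,P')=\sum_{j=1,2}c_{jj'}\oint_{\Gamma_j}B(P,Q)\,\Omega_w(Q,P')\,\omega(Q)\,\omega(P'),\qquad P'\in\Gamma_{j'}.$$
Up to absolute constant factors, $c_{11}$ is $\beta/\delta$, $c_{22}$ is $\gamma/\delta$, and $c_{12}$ and $c_{21}$ are $1-1/\delta$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix of conductances between $Y$ and $Y'$. On $Y$, consider the fields $a=\varphi^1$, $b=\varphi^2$, $a'=A\varphi^1|_{Y'}$ and $b'=A\varphi^2|_{Y'}$. Then $Z(M)/Z_n=\pm\langle e^V\rangle_n$, where
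$$V=\sum_{y\in Y}\big((1-\alpha)a_yb'_y+(1-\delta)a'_yb_y+\beta a_ya'_y-\gamma b_yb'_y\big).$$
Write the fields as the sum of independent Gaussian fields with the covariances $R$ and $E$ of Theorem \ref{green}. On $Y\cup Y'$, the kernel $E_{12}(x,y)$ vanishes unless $x\in Y'$ and $y\in Y$. For $y\in Y$, it also vanishes at the neighbors $x$ of $Y$ that are outside $Y'$. So the equation $\Delta_xE_{12}=\delta_{xy}$ on $Y$ says that the nonzero block is $-A^{-1}$. The only $E$-contraction is therefore that of $a'_y$ with $b_y$, and it equals $-1$.

Integrate out the $E$-fields one site at a time, using $\alpha\delta-\beta\gamma=1$. This turns $e^V$ into $\delta^\ell e^{\tilde V}$, where
$$\tilde V=\sum_{y\in Y}\Big(\big(1-\tfrac1\delta\big)(a_yb'_y-a'_yb_y)+\tfrac\beta\delta a_ya'_y-\tfrac\gamma\delta b_yb'_y\Big).$$
Each of the three terms is a multiple of the bilinear form in (\ref{telescope}), for the path from $w$ to $(0,0,n-1)$. The square of the $R$-average of $e^{\tilde V}$ is a determinant. Insert the contour formula for $R$, use (\ref{telescope}), and permute the factors cyclically in the determinant. The term $\Omega_{(0,0,n-1)}$ has no poles inside $\Gamma_1$ or $\Gamma_2$, so it drops out.
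\end{proof}

\subsection{The rank of the kernel}

Let $u=w/|w|$ range over a compact subset of $\cL_1$. All estimates below are uniform in $u$. Take
$$\Gamma_j=H_j\cap\{S_u=l_j+n^{-1/2}\},\qquad M=\begin{pmatrix}0&-1/\gamma\\\gamma&\delta\end{pmatrix},\qquad\gamma=e^{2nl_1},\quad\delta=e^{-n^{22/40}}.$$
These contours are admissible by Lemma \ref{hills}.

\begin{lemma}\label{rank}
$\|K\|\le\delta^{-1}e^{O(\sqrt n)}$, and $K$ differs by $o(1)$ in trace norm from an operator of rank at most $2nm_{12}+O(n^{39/40})$.
\end{lemma}

\begin{proof}
The contours have bounded length, and their distance from their $\sigma$-images is at least of order $n^{-1/2}$. Also $c_{jj'}e^{n(l_j+l_{j'})}=O(\delta^{-1})$. The norm bound now follows from (\ref{bounds}).

Put $d=n^{23/40}$. We split the integral over $Q$ into pieces and use the following remark.

$(*)$ \textit{Suppose that a piece lies in a disc, that one factor of the integrand, which carries all the dependence on $P$ or all the dependence on $P'$, is holomorphic in $Q$ and of size $e^{O(\sqrt n)}$ in the disc of twice the radius, and that the rest of the integrand is $e^{O(d)}$ on the piece. Then Taylor expansion approximates the piece to within $e^{-d}$ in trace norm by an operator of rank $O(d)$.}

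If $P$ or $P'$ lies on the same contour as $Q$, then $(*)$ applies with discs of fixed size, because $\overline{H_j}\cap\sigma\overline{H_j}=\emptyset$. (For $\Omega_w$ we first take out the factor $e^{n\zeta_u(Q)}$.) Two blocks remain, with $Q\in\Gamma_j$ and $P,P'\in\Gamma_i$, where $\{i,j\}=\{1,2\}$. Their Cauchy singularities lie in $\sigma H_i$. We show that each has approximate rank $nm_{12}+O(n^{39/40})$.

The critical points of $S_u$ are simple and uniformly separated. The part of $\Gamma_j$ within $n^{-1/10}$ of them is covered by $O(n^{2/5})$ discs whose radius is a small multiple of $n^{-1/2}$. By $(*)$ it contributes rank $O(n^{39/40})$.

Cut the rest of $\Gamma_j$ into $O(n^{1/4})$ arcs of length at most $n^{-1/4}$. On the disc of radius $10n^{-1/4}$ around an arc, $\zeta=\zeta_u-l_j$ is nearly affine, and $|\zeta'|$ is at least of order $n^{-1/10}$. If this disc misses $\sigma H_i$, then $(*)$ applies. Otherwise its whole part $\{\re\zeta<0\}$ lies in $\sigma H_i$. In the $\zeta$-plane the arc is then a vertical segment that projects horizontally onto an arc of $\sigma J_{ij}$. These projections do not overlap. By Lemma \ref{J}, such segments have total length at most $2\pi m_{12}$.

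On such a segment the integrand is $\delta^{-1}e^{n\zeta}F_P(\zeta)\tilde F_{P'}(\zeta)\,d\zeta$. Both $F_P$ and $\tilde F_{P'}$ are holomorphic for $\re\zeta>0$, and of size $e^{O(\sqrt n)}$ for $\re\zeta\ge\frac12n^{-1/2}$. Replace
$$e^{n\zeta}\qquad\text{by}\qquad\frac{e^{n\zeta}}{1-e^{n\zeta-d-\ii\phi}}.$$
The error is $\delta^{-1}e^{-d+O(\sqrt n)}$. The new function has simple poles on the line $\re\zeta=d/n$, with spacing $2\pi/n$. Choose $\phi$ so that the horizontal lines through the two ends of the segment stay at distance at least $\pi/2n$ from the poles.

Now move the segment to the other three sides of a rectangle on its right, of width $|\zeta'|n^{-1/4}\gg d/n$. Each pole that we cross contributes rank one. On the three sides the new function is $O(e^d)$, and they are covered by $O(\log n)$ discs to which $(*)$ applies. Summing over the segments gives rank $nm_{12}+O(n^{1/4}d\log n)$.
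\end{proof}

\subsection{Positivity}

Consider a forest, possibly with arcs, and the trunks that separate a face $f$ from corner $k$, where $k\in\{2,3\}$. Let $\nu_k(f)$ be the number of these that join side $1$ to another side, minus the number that join sides $2$ and $3$.

\begin{proposition}\label{onesided}
Fix $r$ and a compact subset of $\cL_1$. Outside a negligible set of forests with at most $r$ arcs, every face $f$ with position $u$ in this subset satisfies
$$\nu_3(f)\ge n\big(\tfrac12-\theta_u(P_1)\big)-O(n^{39/40}),\qquad\nu_2(f)\ge n\big(\tfrac12+\theta_u(P_1)\big)-O(n^{39/40}).$$
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\nu_3$, and we may assume that $f=w$ has $|w|=n+1$. If $K-K'$ has rank $\rho$, then Weyl's inequality gives $|\det(1+K)|\le(1+\|K\|)^\rho e^{\|K'\|_1}$. By Lemmas \ref{fredholm} and \ref{rank},
\begin{equation}\label{upper}
|Z(M)|/Z_n\le\delta^{\,\ell-nm_{12}-O(n^{39/40})}.
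\end{equation}

To give the arcs a nonzero weight, we perturb the boundary vectors. Order the nodes starting from corner $3$, along sides $1$, $3$ and $2$ in turn. Give the $m$th node of these sides the vector
$$(1,\varepsilon m),\qquad(1,1+\varepsilon m),\qquad(\varepsilon(n-m),1)$$
respectively. The change of sign on side $3$ has no effect. Take $\varepsilon=e^{-An}$ with $A$ a large constant. Then (\ref{upper}) still holds. Indeed, if we identify quadratic forms with matrices, the proof of Lemma \ref{fredholm} is the factorization
$$\det(1+(R+E)V)=\det(1+EV)\,\det\big(1+RV(1+EV)^{-1}\big).$$
The matrices $E$, $V$ and $(1+EV)^{-1}=1-E\tilde V$ have norm $e^{O(n)}$, and so do the functions $\psi_x$ on the contours. The perturbation changes $V$ by $\varepsilon e^{O(n)}$. So it multiplies $\det(1+EV)$ by $1+o(1)$, and changes $K$ by $o(1)$ in trace norm.

Now use Lemma \ref{expand}. A cycle has weight $0$ or $2-\delta>0$. The boundary vectors lie in the positive quadrant and have increasing slopes. Hence a trunk that does not separate $w$ from corner $3$ has positive weight. This weight is at least $\varepsilon$ for an arc, and $1-O(\varepsilon n)$ otherwise. A trunk that does separate them has weight
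$$\langle(p,q),M(p',q')\rangle=\gamma pp'+\delta pq'+\gamma^{-1}qq'>0.$$
This is at least $\delta$ if the trunk joins side $1$ to another side, at least $\gamma^{-1}\ge\delta^{-1}$ if it joins sides $2$ and $3$, and at least $\gamma$ if it is an arc. All terms are nonnegative, so
$$|Z(M)|\ge e^{-O(n)}\sum_FC(F)\,\delta^{\nu_3(w)},$$
where the sum is over forests with at most $r$ arcs. Compare this with (\ref{upper}). By (\ref{m}), $\ell-nm_{12}=n(\frac12-\theta_u(P_1))+O(1)$. For a large enough implied constant, the forests that violate the stated bound at $w$ have relative weight at most $e^{-n^{3/2}}$. There are only $O(n^2)$ faces.
\end{proof}

\begin{theorem}\label{shape}
Fix $\epsilon>0$ and a compact subset of $\cL$. Outside a negligible set of groves, $|h(f)-nh^*(u)|\le\epsilon n$ for all faces $f$ with position $u$ in this subset. On compact subsets of $\cL_1\cup\cL_2\cup\cL_3$ the error is $O(n^{39/40})$.

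Each component of $\cL\setminus\cY$ has a \emph{type} $k$. Outside a negligible set, the faces in any compact part of it lie in sector $k$. Its points are $k$-regular, and $\lambda(u)=P_i(u)$ for $(i,j,k)$ cyclic.
\end{theorem}

\begin{proof}
In a grove, $(\nu_3,\nu_2)$ equals $(N-h,N+h)$ in sector $3$, $(N+h,N-h)$ in sector $2$, and $(N-h,N-h)$ in sector $1$. So Proposition \ref{onesided} gives the estimate on $\cL_1$. It also shows that the sector is $3$ where $\theta_u(P_1)>0$ and $2$ where $\theta_u(P_1)<0$. The same holds on $\cL_2$ and $\cL_3$, after a cyclic permutation. These three sets are dense and $h$ is Lipschitz. This gives the first claim, and shows that the sector is constant on each component.

The remaining claims are now clear on the sets $\cL_i$. Let $u\notin\cY$ have $S_u(P)=0$, and let it be $k$-regular. By Lemma \ref{param}, $l_i$ takes both signs near $u$. So $u$ is a limit of points of $\cL_i$ and of points of $\cL_j$. Its type is therefore neither $i$ nor $j$. The identity $\lambda=P_i$ extends by continuity.
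\end{proof}

\begin{lemma}\label{frozen}
Let $v$ be a frozen point close to a corner point of type $3$, and let $w/n\to v$ with $|w|=n+1$. Outside a negligible set of groves, $w$ lies in sector $3$, $h(w)=N-\ell$, and every vertex of $Y$ is on a trunk.
\end{lemma}

\begin{proof}
Take contours just outside the hills $H_1$ and $H_2$ of the corner point. The double zero splits into a local minimum of $S_v$ along $O$, on the side of $\ba_1$, and a higher local maximum, on the side of $\sigma\ba_2$. Let $\Gamma_1$ pass through the first and $\sigma\Gamma_2$ through the second, along the curves of steepest descent and ascent. By Section \ref{cornersec} the contours are admissible, and the numbers $t_j=\max_{\Gamma_j}S_v$ satisfy $t_1+t_2<0$.

Take $M$ as above, with $\gamma=e^{n(t_1-t_2)}$ and $\delta=e^{n(t_1+t_2)/2}$. Then $\|K\|_1\to0$, so $|Z(M)|/Z_n=O(\delta^\ell)$. All terms in Lemma \ref{expand} have the same sign, and in a grove each trunk separating $w$ from corner $3$ has weight at least $\delta$. So with probability $1-O(\delta)$ there are at least $\ell$ such trunks. Each of them uses one of the $\ell$ vertices of $Y$.
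\end{proof}

In particular, the component of $\cL\setminus\cY$ next to a corner point of type $k$ has type $k$. We say that it \textit{reaches a corner}.

\section{Fluctuations}

Let $\mathcal G(P,Q)\sim-\frac1{2\pi}\log|P-Q|$ be the Dirichlet Green function of $X_+$. The \textit{odd Gaussian free field} $\Phi_0$ is the centered Gaussian field with covariance
$$\tfrac1\pi\big(\mathcal G(P,Q)-\mathcal G(P,\sigma Q)\big).$$
Write the inner ovals as $O_1,\sigma O_1,\dots,O_g,\sigma O_g$. Let $\chi_a$ be the harmonic function on $X_+$ that equals $1$ on $O_a$, $-1$ on $\sigma O_a$ and $0$ on the other ovals. For $t\in\R^g$, let $\mathbf n\in\Z^g$ be independent of $\Phi_0$, with law
$$\mathbb P(\mathbf n)\propto\exp\Big(-\frac\pi4\int_{X_+}\Big|\operatorname{grad}\sum_a(\mathbf n_a-t_a)\chi_a\Big|^2\Big).$$
Put
$$\Phi=\Phi_0+\sum_a(\mathbf n_a-\E\mathbf n_a)\chi_a.$$
The moments of $\Phi_0$ at distinct points of $X_+/\sigma$ are defined by Wick's formula. Write $\bar h=h-\E h$.

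\begin{theorem}\label{main}
For any finite-gap conductances, and in particular for generic periodic conductances, there is a $t\in\R^g$ with the following property. Let $u^1,v^1,\dots,u^r,v^r$ be distinct points, with $u^m$ and $v^m$ in the same component of $\cL\setminus\cY$. Let $f_m,f'_m$ be faces with $f_m/n\to u^m$ and $f'_m/n\to v^m$. Then
$$\lim_{n\to\infty}\E\prod_{m=1}^r\big(\bar h(f'_m)-\bar h(f_m)\big)=\E\prod_{m=1}^r\big(\Phi(\lambda(v^m))-\Phi(\lambda(u^m))\big).$$
For any indices $m$ whose component reaches a corner, the terms $\bar h(f'_m)$ and $\Phi(\lambda(v^m))$ may both be omitted.
\end{theorem}

\subsection{Increments as Grassmann averages}

Join $u^m$ to $v^m$ by disjoint smooth curves in $\cL\setminus\cY$. If $v^m$ is omitted, let the curve instead cross $\partial\cL$ at a corner point and stop at a nearby frozen point. By Lemma \ref{frozen}, the height there is deterministic outside a negligible set.

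Approximate the curves by dual paths from $f_m$ to $f'_m$, which we call \textit{cuts}. Each cut has the type of its component. For a cut of type $k$, with $(i,j,k)$ cyclic, put
$$W_m=\sum_{yy'}C(yy')\big(\varphi^i_y\varphi^j_{y'}-\varphi^i_{y'}\varphi^j_y\big),$$
where the sum is as in (\ref{telescope}).

\begin{proposition}\label{compare}
For every $A$,
$$\Big\langle\prod_mW_m\Big\rangle_n=\E\prod_m\big(h(f'_m)-h(f_m)\big)+O(n^{-A}).$$
\end{proposition}

\begin{proof}
On the edges of the $m$th cut, let $g_{yy'}$ multiply $\xi_i$ by $e^{-s_m}$ and $\xi_j$ by $e^{s_m}$. Modulo $s_m^2$, this adds $s_mW_m$ to the exponent. So the left side is the coefficient of $s_1\cdots s_r$ in $Z(g,\xi)/Z(1,\xi)$. We compute it by Lemma \ref{expand}.

Each subgraph $F$ contributes $O(n^r)C(F)/Z_n$. It contributes nothing if it has more than $r$ arcs and cycles in total. Otherwise, delete an edge from each cycle and attach the resulting trees to the rest of $F$, using one new edge for each. This gives a forest $F^\circ$ with the same trunks and a comparable weight, and each $F^\circ$ arises from $n^{O(1)}$ subgraphs. So we may discard any negligible set of forests $F^\circ$.

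\smallskip
\textit{Arcs.} We claim that, outside a negligible set, no trunk with an end on side $k$ meets a cut of type $k$. Take $k=3$, and suppose that such a trunk meets the cut at some point. Within distance $\epsilon n$ of that point there is a face $f$ whose position $u$ lies in a fixed compact subset of $\cL_1\cup\cL_2$, in the same component. Here $\epsilon$ can be made as small as we like compared with $h^*(u)$, if the frozen endpoints are close enough to $\cL$. Say $u\in\cL_1$.

Only $O(\epsilon n)$ trunks from side $1$ to side $2$ can separate $f$ from side $3$, and hence from corner $2$. There are at most $N+r$ trunks from side $1$ to side $3$. So $\nu_2(f)\le N+r+O(\epsilon n)$. Since $\theta_u(P_1)=h^*(u)$, this violates Proposition \ref{onesided}, and the claim follows.

For the remaining forests, an arc on side $i$ meets only cuts whose matrices preserve the line of $\xi_i$. Its weight is therefore zero. So we may assume that $F^\circ$ is a grove. A trunk joining sides $i$ and $j$ meets only cuts of type $k$, whose matrices commute. By Theorem \ref{shape} and Lemma \ref{frozen}, the ends of these cuts lie in sector $k$. The trunks thus contribute the factor $\prod_m\exp\big(s_m(h(f'_m)-h(f_m))\big)$.

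\smallskip
\textit{Cycles.} A cycle that meets only the $m$th cut has weight $O(s_m^2)$. A cycle that surrounds no endpoint of a cut has weight zero. So a contributing cycle has diameter of order $n$ and surrounds an endpoint $f$. By Lemma \ref{frozen} we may assume that $f$ is not frozen, since the cycle would pass through $Y$.

The cycle avoids the trunks, so all faces along it and inside it have height $h(f)$. By Theorem \ref{shape}, it passes within $o(n)$ of $f$, and near $f$ it stays within $o(n)$ of a level curve of $h^*$. By Lemma \ref{param}, $S_u(P(u))$ is a coordinate along this curve. Hence the cycle has two vertices, at distance of order $n$, in a fixed compact subset of $(\cL_1\cup\cL_2\cup\cL_3)\setminus\cY$. In $F^\circ$, the branch from one of them to the trunks has diameter of order $n$.

Near this compact set the gradient of $h^*$ is nonzero. So, by Theorem \ref{shape}, every vertex there is within $O(n^{39/40})$ of a trunk. Given the trunks, each branch is the loop erasure of a random walk stopped on them (\cite{Wi96}). The conductances are bounded above and below. By the Harnack inequality (\cite{De99}), the walk has a chance bounded below of hitting a trunk each time it travels a large multiple of $n^{39/40}$. A long branch therefore exists with probability at most $n^2\exp(-cn^{1/40})$, and cycles are negligible.
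\end{proof}

Applying this to all subsets of the cuts, we reduce the theorem to computing
\begin{equation}\label{centered}
\Big\langle\prod_m\big(W_m-\langle W_m\rangle_n\big)\Big\rangle_n.
\end{equation}
This is the sum over the Wick pairings that join only different cuts.

\subsection{Localization}

Let $u$ be a $k$-regular point, either in $\cL$ or a corner point, and let $i\ne k$. Thicken $H_i$ slightly to a $\tau$-invariant region $U_i(u)$. We do this so that $\partial U_i(u)$ passes through $P_i$ and $\tau P_i$ along curves of steepest descent, and $S_u<l_i$ on the rest of it. By Lemma \ref{hills}, we may assume that $U_i(u)$ contains neither $q_\pm$ nor a special point outside $\ba_i$. Let $\gamma_i(u)$ be the part of $\partial U_i(u)$ in small fixed discs around $P_i$ and $\tau P_i$.

\begin{lemma}\label{local}
Let $u$ and $v$ be two such points with different saddles. Let $i$ and $j$ be indices allowed for $u$ and $v$, possibly equal, and put $L=l_i(u)+l_j(v)$. There is a $c>0$ such that, for $x/n$ and $y/n$ close enough to $u$ and $v$,
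$$G_{ij}(x,y)=\frac1{4\iota(2\pi\ii)^2}\int_{\gamma_i(u)}\int_{\gamma_j(v)}\psi_x(P)\psi_y(Q)B(P,Q)\omega(P)\omega(Q)+O(e^{n(L-c)}).$$
\end{lemma}

\begin{proof}
Put $U=U_i(u)$ and $U'=\sigma U_j(v)$, with boundaries in general position. In Theorem \ref{green}, move the contours to $\partial U$ and $\sigma\partial U'$. The singularities where they cross are integrable. By (\ref{bounds}), the part of the double integral away from $\gamma_i(u)\times\gamma_j(v)$ is within the error term.

The residue at $P=\sigma Q$ combines with $E_{ij}$ to give a constant multiple of $\int_\Lambda\eta_{xy}$, where
$$\Lambda=(\partial U'\cap U)-\mathbf 1\{x_i>y_i,\ x_j<y_j\}\,\Lambda_{ij}.$$
Here $\Lambda_{ij}$ is a $\tau$-symmetric loop around the arc of $O$ that carries the residues in $E_{ij}$. Let $\mathcal W=\{S_u-S_v<L\}$. It suffices to move $\Lambda$ into $\mathcal W$, away from the poles, in a way that depends only on the signs of the coordinates of $x-y$.

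Write $\Lambda=\Lambda_+-\tau\Lambda_+$, with $\Lambda_+$ in $\overline{X_+}$. Adding a real arc without poles to $\Lambda_+$ does not change $\Lambda$. Adding a small circle around $q_+$ does not change the integral, because the residues at $q_\pm$ cancel. Since $X_+$ is planar, the integral therefore depends only on the endpoints of $\Lambda_+$, and the real endpoints may slide along arcs without poles.

Among the six sets of special points, those that can carry poles of $\eta_{xy}$ are consecutive. Let $O'$ be the complementary arc of $O$. By the minimum principle, each component of $\mathcal W$ contains a point where $S_u-S_v=-\infty$, and this point lies in $O'$. So it is enough to show that all endpoints can be cancelled, or moved into $\mathcal W\cup O'$.

The non-real endpoints lie on $\partial U\cap\partial U'\subset\mathcal W$. Let $I$ be a gap or an inner oval that misses $\mathcal W$. On $\partial U'$ we have $S_v\ge-l_j(v)$. Hence $\partial U'\cap I$ lies in $I\cap\{S_u\ge l_i(u)\}$. This set is connected, or consists of two intervals that end in the same $\ba_{i'}$. So either all the points of $\partial U'\cap I$ lie in $U$, or none of them do.

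The signed number of these points is zero, unless $I$ is a mixed gap that ends in $\sigma\ba_j$. In that case they lie in $U$ only if $I=I_{ij}$. If $x_i>y_i$ and $x_j<y_j$, the endpoint on $I_{ij}$ is cancelled by $\Lambda_{ij}$, whose other real point is in $O'$. If not, $I_{ij}$ is itself part of $O'$.
\end{proof}

\subsection{The limit of the moments}

By compactness, we can divide the curves into pieces so short that Lemma \ref{local} applies, with fixed base points, to every choice of one piece from each curve. The expression (\ref{centered}) is multilinear in the pieces. In each Wick pairing the exponents $L$ add up to zero, because $l_i+l_j=0$ at each base point. So for short enough pieces the error terms are exponentially small.

Now sum over each piece using (\ref{telescope}). A piece of type $k$ from $f$ to $f'$, with base point $u$, acts as the functional $\frac14(\mathcal I_f-\mathcal I_{f'})$, where
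$$\mathcal I_f(F)=\frac1{(2\pi\ii)^2}\int_{\gamma_i(u)}\int_{\gamma_j(u)}\Omega_f(P,Q)F(P,Q)\omega(P)\omega(Q).$$
These functionals are applied to the Pfaffian $\operatorname{Pf}^\circ B$ of the kernel $B$ at the $2r$ variables $P_1,Q_1,\dots,P_r,Q_r$, with the entries $B(P_m,Q_m)$ set to zero. This function is holomorphic on the discs and does not depend on $n$.

Move $\gamma_i$ and $\sigma\gamma_j$, keeping their ends fixed, so that they cross at the saddles of $S_f$ along the curves of steepest descent and ascent. By (\ref{bounds}) and dominated convergence, the new double integral is $o(\sup|F|)$. By (\ref{Omega}), moving the crossing point produces the integral of $\frac1{\pi\ii}F(P,\sigma P)\omega(P)$ along its track, minus the integral along the conjugate track. By Lemma \ref{J}, the sign is the same for all pieces.

At a corner point, the two contours start by touching on $O$. If $f$ is liquid, the crossing point moves from there to the saddle. If $f$ is frozen, the contours separate as in Lemma \ref{frozen}, and $\mathcal I_f\to0$.

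Let $c_m$ be the image of the $m$th curve under $\lambda$, stopped on $O$ if the curve leaves $\cL$. Adding the pieces, we find that (\ref{centered}) converges to
\begin{equation}\label{moments}
\Big(\frac{-1}{4\pi\ii}\Big)^r\int_{\prod_m(c_m-\tau c_m)}\operatorname{Pf}^\circ B(P_1,\sigma P_1,\dots,P_r,\sigma P_r)\prod_m\omega(P_m).
\end{equation}

\subsection{The Prym theta function}

It remains to identify (\ref{moments}). The use of Fay's identity for this purpose is due to \cite{BN25}. Put $\Xi_m=(1-\sigma)(1-\tau)c_m$ and $b(P,Q)=B(\sigma P,Q)$. The cumulants are given by the connected pairings. So for $r\ge2$ they are
$$\kappa_r=-\frac12\Big(\frac{-1}{4\pi\ii}\Big)^r\sum_{\varrho}\int_{\prod_m\Xi_m}\prod_mb(P_m,P_{\varrho(m)})\,\omega(P_m),$$
where $\varrho$ runs over the cyclic permutations of $\{1,\dots,r\}$.

We may replace $b$ by $b-s$ for any constant $s$. To see this, consider the determinant with entries $b(P_m,P_{m'})-s$ off the diagonal and $-s$ on the diagonal, and integrate it against $\prod\omega(P_m)$. The result is affine in $s$, since $s$ enters with rank one. It is even in $s$, since $b(\sigma Q,\sigma P)=-b(P,Q)$ and $\sigma\Xi_m=-\Xi_m$. So it is constant. The diagonal does not contribute, since $\int_{\Xi_m}\omega=0$. The cyclic sums are the connected parts of these integrals, so they are constant too.

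Take $s=1$. By (\ref{Omega}) and Lemma \ref{potential}, the kernel
$$\mathcal S(P,Q)=-\tfrac12\big(b(P,Q)-1\big)\omega(Q)$$
has residue $1$ on the diagonal. Away from it, its divisor is at least $q_+-D$ in $P$ and at least $D-q_+$ in $Q$. So $\mathcal S$ is the Szeg\H o kernel of the line bundle $\mathcal O(D-q_+)$.

Let $e$ be the corresponding point of the Jacobian and $\Theta$ the Riemann theta function. Let $\varpi_a$ be the holomorphic forms and $\mathcal B$ the Bergman kernel, both normalized on the inner ovals. The diagonal limit of Fay's determinant identity (\cite[Corollary 2.19]{Fay73}) is
$$(-1)^{r-1}\sum_\varrho\prod_m\mathcal S(P_m,P_{\varrho(m)})=\mathbf 1_{r=2}\,\mathcal B(P_1,P_2)+\sum_{a_1,\dots,a_r}\partial_{a_1}\cdots\partial_{a_r}\log\Theta(e)\prod_m\varpi_{a_m}(P_m).$$

Let $\ii\Pi$ be the period matrix of the Prym variety. Then $\Pi$ is real and positive definite. With the ovals suitably oriented, for $a,a'\le g$,
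$$\im\int_O^P(\varpi_a-\sigma^*\varpi_a)=\frac12\sum_{a'}\Pi_{aa'}\chi_{a'}(P),\qquad\int_{X_+}\operatorname{grad}\chi_a\cdot\operatorname{grad}\chi_{a'}=4(\Pi^{-1})_{aa'}.$$
So $\frac1{2\pi\ii}\int_{\Xi_m}\varpi=(w_m,-w_m)$, where $w_m=\frac1{2\pi}\Pi\int_{c_m}d\chi$. Put $F(w)=\Theta(e-(w,-w))$ for $w\in\C^g$. We have shown that
\begin{equation}\label{cumulant}
\kappa_r=\frac{\mathbf 1_{r=2}}{2(2\pi\ii)^2}\int_{\Xi_1}\int_{\Xi_2}\mathcal B+\frac12\,\partial_{w_1}\cdots\partial_{w_r}\log F(0).
\end{equation}

\begin{lemma}\label{prym}
There is a $t\in\R^g$ such that $F(w)=\Theta(w+t;\ii\Pi)^2$, up to the exponential of an affine function of $w$.
\end{lemma}

\begin{proof}
For complex $t$ this is classical (\cite[Chapter V]{Fay73}, \cite{Mu74}), and we recall the reason. The point $w$ corresponds to a divisor $D'$ for which $D'+\sigma D'-q_+-q_-$ is the divisor of a form $\omega'$. We have $F(w)=0$ when $\mathcal O(D'-q_+)$ has a section $\psi$. The form $\psi\cdot\sigma^*\psi\cdot\omega'$ then has no pole at $q_+$, and hence none at $q_-$. The differential of $\Theta$ at this point is a multiple of this $\sigma$-invariant form, so it vanishes along the Prym directions. Thus the divisor of $F$, which belongs to twice the principal polarization, has only multiple components. It is therefore twice a theta divisor.

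We have also seen that $\psi$ vanishes at $q_-=\tau q_+$. So the zero set of $F$ is invariant under $w\mapsto\bar w$, which gives $2\im t\in\Pi\Z^g$. Suppose that $\im t\notin\Pi\Z^g$. Then on $\R^g$, up to a nonvanishing factor, $\Theta(w+t;\ii\Pi)$ is a real function that changes sign under some integer translation. But $F$ has no real zeros, because real $w$ give standard divisors. So we may take $t$ real.
\end{proof}

By Poisson summation, up to an affine function of $w$,
$$\tfrac12\log F(w)=-\pi\,w\cdot\Pi^{-1}w+\log\E\exp(2\pi\,w\cdot\Pi^{-1}\mathbf n),$$
where $\mathbb P(\mathbf n)\propto\exp(-\pi(\mathbf n-t)\cdot\Pi^{-1}(\mathbf n-t))$. This is the law in Theorem \ref{main}. In (\ref{cumulant}), the second term gives the cumulants of the increments of $\sum_a\mathbf n_a\chi_a$. What remains occurs only for $r=2$, and equals
$$\frac1{2(2\pi\ii)^2}\int_{\Xi_1}\int_{\Xi_2}\mathcal B-2\pi\,w_1\cdot\Pi^{-1}w_2.$$
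Let $c_1$ and $c_2$ run from $O$ to $P$ and $Q$. As a function of $P$, this expression is harmonic, with singularities $-\frac1{2\pi^2}\log|P-Q|$ and $\frac1{2\pi^2}\log|P-\sigma Q|$. It vanishes on $O$. It also vanishes on the inner ovals, because the periods of $\mathcal B$ along the dual cycles are $2\pi\ii\varpi_a$. So it is the covariance of $\Phi_0$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Uniform groves}

Let $X$ be the Riemann sphere and $X_+$ the unit disc. Put $\sigma\lambda=-\lambda$ and $a_j=e^{2\pi\ii(j-1)/3}$. Then
$$\psi_x(\lambda)=\prod_j\Big(\frac{a_j+\lambda}{a_j-\lambda}\Big)^{x_j},\qquad\omega=\frac{d\lambda}\lambda,\qquad B(\lambda,\mu)=\frac{\mu-\lambda}{\mu+\lambda},$$
and (\ref{CR}) holds with $\iota=\ii$ and all conductances equal to $C=1/\sqrt3$. As a check, take $n=3$ and $o=(1,1,1)$. Theorem \ref{green} gives $G_{12}(o,o)=\sqrt3/9$. This agrees with the ratio $C^3/9C^4$ of the weight of the forest that isolates $o$ to the weight of the nine groves.

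\begin{corollary}\label{uniform}
Let $u^1,\dots,u^r$ be distinct points inside the inscribed circle of $\nabla$, off the three segments from the center to the midpoints of the sides. Let $f_m/n\to u^m$. For uniform groves, $\E\prod_m\bar h(f_m)$ converges to the corresponding moment of the centered Gaussian field with covariance (\ref{cov}).
\end{corollary}

\begin{proof}
With $z=\sum u_ja_j$, the equation $d\zeta_u=0$ is $z\lambda^4+\lambda^2+\bar z=0$. So $\cL=\{|z|<\frac12\}$ is the inscribed disc. The three segments correspond to the diameters $\lambda^3\in\R$, where $\theta_u(\lambda)=0$ by symmetry.

Consider $\theta_u(\lambda)$ on the wedge $-\pi/3<\arg\lambda<0$, with $u$ determined by $\lambda$. It vanishes on the straight sides and equals $u_3-\frac12>0$ on the circular side. By Lemma \ref{param} it has no interior extremum, so it is positive. By rotation, $\cY$ is the union of the three segments, and $\lambda(u)$ is the root with $\im\lambda^3<0$.

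At the boundary point $\lambda=e^{-\pi\ii/6}$ we have $u_1=u_2$. The reflection that exchanges the indices $1$ and $2$ also exchanges the two double zeros. So they have the same level, and the middle index in Lemma \ref{hills} is $3$. This is therefore a corner point, and all three components reach a corner. Now apply Theorem \ref{main} with $g=0$.
\end{proof}

\section{Further questions}

Several problems remain open.
\begin{itemize}
\item Does $\bar h$ converge as a random distribution? This would need estimates near the diagonal, near $\cY$ and near the arctic curve.
\item We expect Theorem \ref{main} to hold for the signed height across $\cY$, and hence for the heights themselves in every component. For a cut that crosses $\cY$, Proposition \ref{onesided} no longer rules out arcs.
\item Are the variables $\mathbf n_a$ the limits of the averaged heights in the gaseous regions, as they are for the Aztec diamond in \cite{BN25}?
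\item For other boundary connections, the limit foliation of \cite{K17} has several singularities. Is the fluctuation field odd on the double cover that orients the foliation?
\end{itemize}

\end{document}
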